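\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[$\Sc^2$-differentiability via resolvents]
{Higher order $\Sc^2$-differentiability and the Koplienko trace formula via resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coine, Le Merdy, Skripka and Sukochev proved that $t\mapsto f(A+tK)-f(A)$ is of class $C^n$ in the Hilbert--Schmidt norm when $A$ is selfadjoint, $K$ is selfadjoint and Hilbert--Schmidt, $f\in C^n(\R)$, and either $A$ or all of $f',\ldots,f^{(n)}$ are bounded. We give a short self-contained proof, including the formulas for the derivatives and the Taylor remainder. For a resolvent the theorem is the resolvent identity, and one tail estimate carries it over to all $f$. The same estimate gives their extension of the Koplienko trace formula, under the weaker assumption that the remainder belongs to the trace class.
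\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a selfadjoint operator, bounded or not, in a separable Hilbert space $\Hc$, and let $K=K^*$ belong to the Hilbert--Schmidt class $\Sc^2$ of $\Hc$. For $f\colon\R\to\C$ we study the smoothness, in the norm of $\Sc^2$, of
\begin{equation}\label{phi}
\varphi(t)=f(A+tK)-f(A),\qquad t\in\R.
\end{equation}

Derivatives of such functions were first computed by Daletskii and Krein \cite{DK}. First order differentiability in Schatten norms was treated in \cite{dPS,KPSS}, and higher order derivatives were obtained for $f$ in Besov and Wiener classes in \cite{Pe06,ACDS}. Coine, Le Merdy, Skripka and Sukochev \cite[Theorem 4.1]{CLSS} then showed that $\varphi\in C^n(\R,\Sc^2)$ for every $f\in C^n(\R)$, provided that $A$ is bounded or $f',\ldots,f^{(n)}$ are bounded. They expressed the derivatives and the Taylor remainder of $\varphi$ as multiple operator integrals. Their theorem has since been extended to $\Sc^p$ in \cite{LMS,Co} and to noncommutative $L_p$-spaces in \cite{CCGP26}; we do not consider these extensions here.

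Our main purpose is a short proof of that theorem (Theorem \ref{main} below). The proof in \cite{CLSS} has three stages. Multiple operator integrals are shown to be continuous under strong resolvent convergence of the operators. A higher order perturbation formula is proved, first for bounded operators and then, by truncation, for unbounded ones. Finally, the derivatives and the remainder are obtained by induction. The proofs in \cite{LMS,Co,CCGP26} also go through a higher order perturbation formula.

We need none of these stages, because we approximate only the function $f$. For $f(x)=(z-x)^{-1}$ the whole theorem follows from the resolvent identity. Linear combinations of such functions approximate a general $f$, with derivatives converging boundedly and locally uniformly (Lemma \ref{dense}). This is enough to make the operator integrals converge in $\Sc^2$, locally uniformly in $t$ (Proposition \ref{dct}). The elementary theorem on differentiating a limit then gives existence, continuity and the value of all derivatives at once.

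For bounded operators, the scheme of checking the formulas on polynomials and passing to a closure is well known; see Nikitopoulos \cite{Ni1,Ni2} for general versions. It is also used for second order trace formulas for unitaries in \cite{CCGP24}. What makes it work for unbounded $A$, with no decay or uniform continuity of $f^{(n)}$, is the estimate \eqref{key}. This is a quantitative form, uniform in $t$, of the cutoff idea in the proof of \cite[Proposition 3.1]{CLSS}.

The second theorem of \cite{CLSS} concerns trace formulas. Koplienko \cite{Ko} proved that there is $\eta\in L^1(\R)$, depending only on $A$ and $K$, such that
\begin{equation}\label{kop}
\tr\bigl(f(A+K)-f(A)-\varphi'(0)\bigr)=\int_\R f''(x)\eta(x)\,dx
\end{equation}
for all bounded rational functions $f$ on $\R$. Peller \cite{Pe05} extended \eqref{kop} to a Besov class. In \cite[Theorem 5.1]{CLSS} it was extended to functions whose second divided difference has a Hilbert space factorization; see also \cite{CCGP24}. We recover this result in Theorem \ref{trace}, and show that the factorization is needed only to place the remainder in the trace class $\Sc^1$. For $f\in C^2(\R)$ with $f''$ bounded, the formula holds whenever the remainder has a trace. The latter condition is not automatic \cite{CLPST}. Koplienko's theorem, which defines $\eta$, is the only result from perturbation theory that we use without proof, and it enters only in Section \ref{s5}.

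We write $\|\cdot\|_p$ for the norm of $\Sc^p$, $\|\cdot\|$ for the operator norm and for the total variation of a measure, and $E^B$ for the spectral measure of $B$. We put $A_t=A+tK$. If $f$ is Lipschitz, then \eqref{phi} is defined on the common domain of the operators $A_t$, and we identify it with its bounded extension. The divided differences of $f\in C^k(\R)$ are given by the Hermite--Genocchi formula
\begin{equation}\label{HG}
f^{[k]}(x_0,\ldots,x_k)=\int_{\Delta_k}f^{(k)}(s_0x_0+\cdots+s_kx_k)\,ds,
\end{equation}
where $\Delta_k=\{s_i\ge0,\ \sum s_i=1\}$ has measure $1/k!$.

\section{Multiple operator integrals}\label{s2}

The integrals used in \cite{CLSS} are those of Pavlov \cite{Pav}, in the form given in \cite{CLS}. They can be described by scalar measures. The next proposition is known (see \cite{Pav,BS} and \cite[Proposition 3.1]{Sk}); we prove it to keep the paper self-contained.

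Let $k\ge1$ and let $B_0,\ldots,B_k$ be selfadjoint operators in $\Hc$, with spectral measures $E_0,\ldots,E_k$.

\begin{proposition}\label{measure}
For $X_1,\ldots,X_{k+1}\in\Sc^2$ there is a unique complex Borel measure $\mu=\mu_{X_1,\ldots,X_{k+1}}$ on $\R^{k+1}$ such that
\begin{equation}\label{rect}
\mu(I_0\times\cdots\times I_k)=\tr\bigl(E_0(I_0)X_1E_1(I_1)\cdots X_kE_k(I_k)X_{k+1}\bigr)
\end{equation}
for all Borel sets $I_0,\ldots,I_k$. It satisfies $\|\mu\|\le\|X_1\|_2\cdots\|X_{k+1}\|_2$.
\end{proposition}

\begin{proof}
A complex measure is determined by its values on rectangles. If $X_i=\langle\,\cdot\,,v_i\rangle u_i$ for all $i$, take for $\mu$ the product of the measures $\langle E_i(\cdot)u_{i+1},v_i\rangle$, $0\le i\le k$, where $v_0=v_{k+1}$. By linearity, $\mu$ exists for all finite rank $X_i$.

Given a finite Borel partition $(J_a)$ of $\R$, let $M_i$ be the matrix with entries $\|E_{i-1}(J_a)X_iE_i(J_b)\|_2$, where $E_{k+1}=E_0$. Then $\|M_i\|_2=\|X_i\|_2$. Applying the inequality $|\tr(Z_1\cdots Z_{k+1})|\le\prod\|Z_i\|_2$ first to the blocks and then to the matrices, we get
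\[
\sum_{a_0,\ldots,a_k}|\mu(J_{a_0}\times\cdots\times J_{a_k})|\le\tr(M_1\cdots M_{k+1})\le\prod_i\|X_i\|_2 .
\]
The supremum of the left side over all partitions is $\|\mu\|$, since finite unions of rectangles form an algebra generating the Borel sets. So the multilinear map $(X_i)\mapsto\mu$ is bounded, and it extends by continuity from finite rank operators to $\Sc^2$.
\end{proof}

For a bounded Borel function $\phi$ on $\R^{k+1}$, the multiple operator integral is the element of $\Sc^2$ determined by
\begin{equation}\label{def}
\tr\Bigl(\bigl[\Gamma^{B_0,\ldots,B_k}(\phi)\bigr](X_1,\ldots,X_k)\,Y\Bigr)=\int\phi\,d\mu_{X_1,\ldots,X_k,Y},\qquad Y\in\Sc^2.
\end{equation}
Only the restriction of $\phi$ to the product of the spectra matters. By \eqref{rect},
\begin{equation}\label{tensor}
\bigl[\Gamma^{B_0,\ldots,B_k}(f_0\otimes\cdots\otimes f_k)\bigr](X_1,\ldots,X_k)=f_0(B_0)X_1f_1(B_1)\cdots X_kf_k(B_k).
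\end{equation}
By construction, each $\mu$ is absolutely continuous with respect to the product of scalar-valued spectral measures of the $B_i$. Thus $\Gamma^{B_0,\ldots,B_k}$ is the $w^*$-continuous extension of \eqref{tensor}, which is the definition used in \cite{CLS,CLSS}.

We shall use one more consequence of \eqref{rect}, for a Borel set $J\subset\R$:
\begin{equation}\label{restrict}
\parbox{0.82\textwidth}{\emph{restricting $\mu$ to $\{x_i\in J\}$ amounts to replacing $X_i$ by $X_iE_i(J)$ if $1\le i\le k$, and $X_1$ by $E_0(J)X_1$ if $i=0$.}}
\end{equation}

\section{Approximation of symbols}\label{s3}

This section contains the two approximation results on which everything rests. For $\bt=(t_0,\ldots,t_k)\in\R^{k+1}$ we abbreviate
\[
\Gamma_\bt(\phi)=\bigl[\Gamma^{A_{t_0},\ldots,A_{t_k}}(\phi)\bigr](K,\ldots,K).
\]

\begin{proposition}\label{dct}
Let $(\phi_j)$ be a uniformly bounded sequence of Borel functions on $\R^{k+1}$ converging locally uniformly to $\phi$. Then $\Gamma_\bt(\phi_j)\to\Gamma_\bt(\phi)$ in $\Sc^2$, locally uniformly in $\bt$.
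\end{proposition}

\begin{proof}
Fix $T>0$ and put
\[
P_{t,R}=E^{A_t}(\{|x|>R\}),\qquad \varepsilon(R)=\sup_{|t|\le T}\|P_{t,R}K\|_2=\sup_{|t|\le T}\|KP_{t,R}\|_2 .
\]
Let $F=I-P_{0,\sqrt R}$. For $|t|\le T$ we have $R\|P_{t,R}F\|\le\|A_tF\|\le\sqrt R+T\|K\|$. Writing $K=(I-F)K+FK$, we obtain
\begin{equation}\label{eps}
\varepsilon(R)\le\|P_{0,\sqrt R}K\|_2+\frac{\sqrt R+T\|K\|}{R}\,\|K\|_2\longrightarrow0\qquad(R\to\infty).
\end{equation}

Let $\bt\in[-T,T]^{k+1}$ and $\|Y\|_2\le1$, and consider the measure $\mu_{K,\ldots,K,Y}$ associated with $A_{t_0},\ldots,A_{t_k}$. By Proposition \ref{measure} and \eqref{restrict}, its variation is at most $\|K\|_2^k$ on $\R^{k+1}$, and at most $\varepsilon(R)\|K\|_2^{k-1}$ on each set $\{|x_i|>R\}$. Hence, for every bounded Borel function $\psi$,
\begin{equation}\label{key}
\|\Gamma_\bt(\psi)\|_2\le\|K\|_2^k\sup_{[-R,R]^{k+1}}|\psi|+(k+1)\,\varepsilon(R)\,\|K\|_2^{k-1}\|\psi\|_\infty .
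\end{equation}
Take $\psi=\phi_j-\phi$, let $j\to\infty$, and then let $R\to\infty$.
\end{proof}

Let $\Rc$ be the linear span of the functions $\rho_z(x)=(z-x)^{-1}$, $z\in\C\setminus\R$.

\begin{lemma}\label{dense}
Let $f\in C^n(\R)$. There are $r_j\in\Rc$ such that, for each $0\le k\le n$, $r_j^{(k)}\to f^{(k)}$ locally uniformly, and $\sup_j\|r_j^{(k)}\|_\infty<\infty$ if $f^{(k)}$ is bounded. The same then holds for $r_j^{[k]}$ and $f^{[k]}$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The function $g_j(x)=\chi(x/j)f(x)$ equals $f$ on $[-j,j]$. If $f^{(k)}$ is bounded, then integration gives $|f^{(k-i)}|\le Cj^i$ on $[-2j,2j]$ for $0\le i\le k$. In that case $\sup_j\|g_j^{(k)}\|_\infty<\infty$ by the Leibniz rule.

It therefore suffices to approximate a compactly supported $g\in C^n(\R)$ by elements of $\Rc$ in the norm $\max_{k\le n}\|g^{(k)}\|_\infty$. In this norm $g$ is the limit, as $\delta\downarrow0$, of its Poisson integrals
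\[
\frac1\pi\int\frac{\delta\,g(y)}{(\,\cdot-y)^2+\delta^2}\,dy=\frac1{2\pi i}\int g(y)\,(\rho_{y-i\delta}-\rho_{y+i\delta})\,dy .
\]
The last integrand depends continuously on $y$ in the same norm. So the integral is the limit of its Riemann sums, and these lie in $\Rc$. The assertion on divided differences follows from \eqref{HG}.
\end{proof}

\section{Differentiability in $\Sc^2$}\label{s4}

The following is \cite[Theorem 4.1]{CLSS}.

\begin{theorem}\label{main}
Let $n\ge1$ and $f\in C^n(\R)$. Suppose that $A$ is bounded, or that $f',\ldots,f^{(n)}$ are bounded. Then the function $\varphi$ in \eqref{phi} has the following properties.
\begin{enumerate}
\item[$(i)$] $\varphi\in C^n(\R,\Sc^2)$, and for $1\le k\le n$ and $t\in\R$,
\[
\frac1{k!}\varphi^{(k)}(t)=\bigl[\Gamma^{A+tK,\ldots,A+tK}(f^{[k]})\bigr](K,\ldots,K).
\]
\item[$(ii)$] Its Taylor remainder of order $n$ is
\[
f(A+K)-f(A)-\sum_{k=1}^{n-1}\frac1{k!}\varphi^{(k)}(0)=\bigl[\Gamma^{A+K,A,\ldots,A}(f^{[n]})\bigr](K,\ldots,K).
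\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is bounded and $T>1$, the spectra of the $A_t$, $|t|\le T$, lie in one compact interval. Multiplying $f$ by a smooth cutoff equal to $1$ near that interval changes nothing in $(i)$ for $|t|<T$, or in $(ii)$. So we may assume that $f',\ldots,f^{(n)}$ are bounded.

\emph{Resolvents.} Let $f=\rho_z$ and $G_t=(z-A_t)^{-1}$. Since $\rho_z^{[k]}=\rho_z\otimes\cdots\otimes\rho_z$, formula \eqref{tensor} gives
\begin{equation}\label{res}
\Gamma_\bt(\rho_z^{[k]})=G_{t_0}KG_{t_1}\cdots KG_{t_k}.
\end{equation}
The resolvent identity $G_t-G_s=(t-s)G_tKG_s$ shows that $\varphi(t)=G_t-G_0$ is differentiable in $\Sc^2$, with derivative $G_tKG_t$. By the product rule, $\varphi^{(k)}(t)=k!\,G_t(KG_t)^k$ for all $k\ge1$, which is $(i)$. Iterating $G_1=G_0+G_1KG_0$ gives
\[
G_1=\sum_{k=0}^{n-1}G_0(KG_0)^k+G_1(KG_0)^n,
\]
which is $(ii)$. By linearity the theorem holds for all $f\in\Rc$.

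\emph{The general case.} Take $r_j\in\Rc$ from Lemma \ref{dense} and let $\varphi_j(t)=r_j(A_t)-r_j(A)$. By Proposition \ref{dct}, for $1\le k\le n$,
\[
\varphi_j^{(k)}(t)=k!\,\Gamma_{(t,\ldots,t)}(r_j^{[k]})\longrightarrow k!\,\Gamma_{(t,\ldots,t)}(f^{[k]})
\]
in $\Sc^2$, locally uniformly in $t$. As $\varphi_j(0)=0$, the functions $\varphi_j$ converge to some $\Phi\in C^n(\R,\Sc^2)$ whose derivatives are these limits.

To identify $\Phi$, note that $r_j\to f$ pointwise and $|r_j(x)|\le C(1+|x|)$, with $C$ independent of $j$. By the spectral theorem and dominated convergence, $r_j(A_t)\xi\to f(A_t)\xi$ for all $t$ and all $\xi$ in the domain of $A$. Hence $\Phi=\varphi$, and $(i)$ is proved. Finally, write $(ii)$ for $r_j$ and let $j\to\infty$, applying Proposition \ref{dct} to the right side with $\bt=(1,0,\ldots,0)$.
\end{proof}

\section{The Koplienko trace formula for trace class remainders}\label{s5}

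For $f\in C^2(\R)$ with $f''$ bounded, put
\[
T_f=\bigl[\Gamma^{A+K,A,A}(f^{[2]})\bigr](K,K)=\Gamma_{(1,0,0)}(f^{[2]}).
\]
If $f'$ or $A$ is bounded, then $T_f=f(A+K)-f(A)-\varphi'(0)$ by Theorem \ref{main}. The next theorem therefore contains \cite[Theorem 5.1]{CLSS}. Part $(ii)$ is the easy half of a theorem of \cite{CLS}. We have not seen part $(i)$ stated before.

\begin{theorem}\label{trace}
Let $f\in C^2(\R)$ have bounded second derivative, and let $\eta$ be the function in \eqref{kop}.
\begin{enumerate}
\item[$(i)$] If $T_f\in\Sc^1$, then $\tr T_f=\int_\R f''(x)\eta(x)\,dx$.
\item[$(ii)$] If $f^{[2]}(x,y,w)=\langle a(x,y),b(y,w)\rangle$ on $\R^3$ for some bounded Borel maps $a,b$ from $\R^2$ into a separable Hilbert space, then $T_f\in\Sc^1$.
\end{enumerate}
\end{theorem}

To obtain an analogue of \eqref{key} for the trace, we use the projections from the usual proof of the Weyl--von Neumann theorem. Projections of this kind were applied to trace formulas in \cite{Vo,ChS}. Below, the measures $\mu_{X_1,X_2,Y}$ are associated with the triple $A,A+K,A$.

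\begin{lemma}\label{proj}
There are finite rank orthogonal projections $Q_m$, converging strongly to $I$, such that $\|\mu_{X_1,X_2,Q_m}\|\le\|X_1\|_2\|X_2\|_2$ for all $m$ and all $X_1,X_2\in\Sc^2$.
\end{lemma}

\begin{proof}
Write $\Hc=\bigoplus_{l\ge1}\Hc_l$, where $\Hc_l$ is the cyclic subspace for $E^A$ generated by a vector $v_l$ (possibly zero). Let $\alpha=(l,J)$ run over the pairs in which $l\le m$ and $J\subset[-m,m)$ is a half-open dyadic interval of length $2^{-m}$. Let $P_\alpha$ be the projection onto $E^A(J)\Hc_l$, and $q_\alpha\le P_\alpha$ the projection onto $\C\,E^A(J)v_l$. The $P_\alpha$ are mutually orthogonal and commute with $E^A$.

The projections $Q_m=\sum_\alpha q_\alpha$ increase to $I$, because dyadic step functions are dense in $L^2$ of any finite Borel measure on $\R$. Since $q_\alpha=P_\alpha q_\alpha P_\alpha$, formula \eqref{rect} gives
\[
\mu_{X_1,X_2,Q_m}=\sum_\alpha\mu_{P_\alpha X_1,\,X_2P_\alpha,\,q_\alpha}.
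\]
The total variation is thus at most $\sum_\alpha\|P_\alpha X_1\|_2\|X_2P_\alpha\|_2\le\|X_1\|_2\|X_2\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
$(i)$ In the notation of \eqref{res} we have $G_1KG_0=G_1-G_0=G_0KG_1$. Hence, for $g\in\Rc$, $T_g\in\Sc^1$ and
\[
T_g=\Gamma_{(0,1,0)}(g^{[2]}).
\]
By Lemma \ref{dense} and Proposition \ref{dct}, this identity holds for every $g\in C^2(\R)$ with $g''$ bounded. Thus $\tr(T_gQ_m)=\int g^{[2]}\,d\mu_{K,K,Q_m}$. Let $\varepsilon(R)$ be as in \eqref{eps}, with $T=1$. Lemma \ref{proj} and \eqref{restrict} give
\[
|\tr(T_gQ_m)|\le\|K\|_2^2\sup_{[-R,R]^3}|g^{[2]}|+3\,\varepsilon(R)\,\|K\|_2\|g^{[2]}\|_\infty .
\]
If $T_g\in\Sc^1$, we let $m\to\infty$ and get the same bound for $|\tr T_g|$. Apply this to $g=f-r_j$, with $r_j$ from Lemma \ref{dense}. Letting $j\to\infty$ and then $R\to\infty$ shows that $\tr T_{r_j}\to\tr T_f$. On the other hand, $\tr T_{r_j}=\int r_j''\eta$ by \eqref{kop}, and this tends to $\int f''\eta$ by dominated convergence.

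$(ii)$ Let $u,v$ be bounded Borel functions on $\R^2$ and put $(u\cdot v)(x,y,w)=u(x,y)v(y,w)$. For $\bt\in\R^2$, let $\nu_\bt$ be the measure $\mu_{K,K}$ associated with $A_{t_0},A_{t_1}$. It is positive, of mass $\|K\|_2^2$. We have
\[
\Gamma_{(1,0,0)}(u\cdot v)=\Gamma_{(1,0)}(u)\,\Gamma_{(0,0)}(v),\qquad
\tr\bigl(\Gamma_\bt(u)\Gamma_\bt(v)^*\bigr)=\int u\bar v\,d\nu_\bt .
\]
Indeed, for indicators of rectangles both identities follow from \eqref{rect} and \eqref{tensor}. By \eqref{def}, all their terms are weakly continuous under bounded pointwise convergence of $u$, and of $v$. So they extend to all $u$, and then to all $v$, by the monotone class theorem.

Expanding $a$ and $b$ in an orthonormal basis gives $f^{[2]}=\sum_l a_l\cdot b_l$, with $\sum_l|a_l|^2\le\|a\|_\infty^2$ and $\sum_l|b_l|^2\le\|b\|_\infty^2$. The partial sums converge boundedly and pointwise. By the first identity, $T_f=\sum_l\Gamma_{(1,0)}(a_l)\Gamma_{(0,0)}(b_l)$ weakly in $\Sc^2$. By the second identity and the Cauchy--Schwarz inequality,
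\[
\sum_l\|\Gamma_{(1,0)}(a_l)\|_2\,\|\Gamma_{(0,0)}(b_l)\|_2\le\|a\|_\infty\|b\|_\infty\|K\|_2^2 .
\]
The series therefore converges absolutely in $\Sc^1$, and $T_f\in\Sc^1$.
\end{proof}

\end{document}
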